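\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hcX}{\widehat{\mathcal{X}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Alpha invariants of general hypersurfaces]{General hypersurfaces have alpha invariant one up to superexponential degree}
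\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a general hypersurface in $\mathbb{P}^{n+1}$ of degree at most $((n-1)/11)^{n-1}$, every effective $\mathbb{Q}$-divisor in the hyperplane class is log canonical. This fails in every degree larger than $n^n$. Hence the logarithm of the degree at which Tian's conjectural equality $\alpha=\alpha_1$ stops holding for general hypersurfaces is $n\log n+O(n)$. We treat complete intersections as well. The proof rests on a positivity property of multiplier ideals on very general complete intersections in which the canonical class plays no role.
\end{abstract}

\maketitle

\section{Introduction}

The alpha invariant, or global log canonical threshold, of a polarized manifold $(X,L)$ is the infimum $\alpha(X;L)$ of the log canonical thresholds of all effective divisors $D\sim_\bQ L$. Allowing only divisors in $\frac1m|mL|$ gives the more accessible invariants $\alpha_m(X;L)$. Tian conjectured that $\alpha(X;L)=\alpha_1(X;L)$ when $L$ defines a projectively normal embedding (\cite[Conjecture 5.4]{Tia12}, in the form of \cite[Conjecture 1.1]{ACS18}). The basic test case is a smooth hypersurface $X\subseteq\bP^{n+1}$ of degree $d$ with its hyperplane class $H$. For surfaces, Ahmadinezhad, Cheltsov and Schicho \cite{ACS18} confirmed the conjecture when $d\le4$ and disproved it when $d\ge8$ and $X$ is general.

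There is a similar change of behavior in higher dimension. A hyperplane section and a divisor of multiplicity close to $\sqrt[n]{d}$ at a point show that
\begin{equation}\label{eq:upper}
\alpha(X;H)\le\min\left\{1,\frac{n}{\sqrt[n]{d}}\right\},
\end{equation}
whereas $\alpha_1(X;H)=1$ if $n\ge4$ and $X$ is general. The problem is thus to find the degrees for which a general hypersurface has $\alpha(X;H)=1$. The positive results that we know of all have $d$ at most linear in $n$. The equality holds when $d\le n$ by the arguments of \cite{Che01,dFEM03}, and Pukhlikov \cite{Puk05} proved it for general $X$ when $d=n+1\ge6$. Zhuang \cite[Theorem A.2]{Z20b} showed that $\alpha=\alpha_m$ for some $m$ when $d\le(2-\epsilon)n$ and $n\gg0$. On the other hand, \eqref{eq:upper} only becomes an obstruction when $d>n^n$.

We show that the second bound has the correct order.

\begin{thm}\label{thm:main}
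Let $X\subseteq\bP^{n+r}$ be a general complete intersection of dimension $n\ge2r$ and multidegree $(d_1,\dots,d_r)$, where all $d_i\ge2$. Assume that
\[d_1\cdots d_r\le\left(\frac{n-2r+1}{11}\right)^{n-2r+1}.\]
Then $\alpha(X;H)=1$.
\end{thm}

Here ``general'' refers to a nonempty Zariski open set. For hypersurfaces we obtain the following.

\begin{cor}\label{cor:hypersurface}
Let $X\subseteq\bP^{n+1}$ be a general hypersurface of dimension $n\ge4$ and degree $d\ge2$.
\begin{enumerate}
\item If $d\le\left(\frac{n-1}{11}\right)^{n-1}$, then $\alpha(X;H)=\alpha_1(X;H)=1$.
\item If $d>n^n$, then $\alpha(X;H)<\alpha_1(X;H)=1$.
\end{enumerate}
\end{cor}

Thus Tian's conjecture for general hypersurfaces breaks down when $\sqrt[n]{d}$ is of the order of $n$. Part (1) goes beyond $d=n+1$ as soon as $n\ge15$, and for $n=23$ it already covers all $d\le2^{22}$. We do not decide the degrees between the two bounds, and we do not expect the constant $11$ to be optimal.

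Theorem \ref{thm:main} also has new cases among Fano varieties. Pukhlikov \cite{Puk18} proved that a general Fano complete intersection of index one has alpha invariant one if $n\ge2r+3$ and some equation has degree at least $8$. The next statement has no condition on the degrees.

\begin{cor}\label{cor:Fano}
A general Fano complete intersection $X\subseteq\bP^{n+r}$ of index one and dimension $n\ge\max\{3r,129\}$ satisfies $\alpha(X;-K_X)=1$.
\end{cor}

We deduce Theorem \ref{thm:main} from two estimates which hold in every degree. The first concerns the higher codimensional alpha invariants of \cite{Zhu20,Z20b}. Let $\alpha^{(k)}_m(X;H)$ be the infimum of $\lct(X;\frac1m\cM)$ over the linear systems $\cM\subseteq|mH|$ with base locus of codimension at least $k$, and let $\alpha^{(k)}=\inf_m\alpha^{(k)}_m$. Systems of hyperplanes show that $\alpha^{(k)}(X;H)\le k$.

\begin{thm}\label{thm:estimates}
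Let $X\subseteq\bP^{n+r}$ be a very general complete intersection of dimension $n$ and degree $d$. For $k\ge1$ with $2k<n$ and $kr\le n$, put
\[\sigma_k=\frac{d^{1/(n-kr+1)}}{n-kr+1}.\]
\begin{enumerate}
\item For every such $k$ we have $\displaystyle\alpha^{(k)}(X;H)\ge\frac{k}{1+2k\sigma_k}$.
\item If $n\ge\max\{5,2r\}$, then every reduced divisor $\Gamma\in|mH|$ with $m\ge2$ satisfies
\[\lct\left(X;\tfrac1m\Gamma\right)\ge\frac{13}{10+33\sigma_2}.\]
\end{enumerate}
\end{thm}

In particular, taking $k=r=1$, the bound \eqref{eq:upper} is correct up to a factor of $3$ for very general hypersurfaces of all dimensions $n\ge3$ and all degrees.

As in Zhuang's estimates of log canonical thresholds \cite{Z20a,Z20b}, we replace a divisor by a multiplier ideal whose zero locus is small by the multiplicity bounds of Pukhlikov \cite{Puk02} and Suzuki \cite{Suz17}. One usually controls such an ideal by Nadel vanishing. This requires a twist by $K_X$, which is far too positive in our range. We show in Proposition \ref{prop:curves} that on a very general complete intersection a twist by $kH$ is enough, where $k=2$ for the proof of Theorem \ref{thm:main}.

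To prove this, we deform the divisor together with $X$ and apply Berndtsson's theorem \cite{Ber06} to the Bergman kernels of $k$-dimensional slices of the universal family. The slices come from the twisted vector fields used by Clemens, Ein, Voisin and Siu in the study of hyperbolicity \cite{Cle86,Ein88,Voi96,Siu04}. The construction is related to Demailly's attenuation of singularities \cite{Dem92} and to the differentiation of families of divisors in \cite{EKL95}.

We prove the statement on multiplier ideals in \S\ref{sec:multiplier} and Theorem \ref{thm:estimates} in \S\ref{sec:estimates}. In \S\ref{sec:alpha} we derive Theorem \ref{thm:main} and its corollaries and raise two questions.

\subsection*{Notation and conventions}

The ground field is $\bC$. We refer to \cite{Laz04} for multiplier ideals $\cJ(X,\fa^c)$ and log canonical (lc) thresholds. Exponents $c$ are positive rational numbers. The valuation given by a prime divisor over a smooth variety is denoted by $v$, and its log discrepancy by $A(v)$. By the definition of multiplier ideals,
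\begin{equation}\label{eq:multiplier}
v(\cJ(X,\fa^c))>c\,v(\fa)-A(v).
\end{equation}
If $\fb$ is an ideal of finite colength at a smooth point of a $k$-dimensional variety and $e(\fb)$ is its Samuel multiplicity, then by \cite{dFEM04}
\begin{equation}\label{eq:dFEM}
\lct(\fb)\ge\frac{k}{e(\fb)^{1/k}}.
\end{equation}
We use inversion of adjunction on smooth varieties \cite{EMY03}. In particular, log canonical thresholds do not increase under restriction to a smooth subvariety.

\section{Multiplier ideals in the universal family}\label{sec:multiplier}

In this section we bound the multiplier ideals on a very general complete intersection. Let $V=\bC^{n+r+1}$ and $S=\bigoplus_{i=1}^r\mathrm{Sym}^{d_i}V^*$. For $f\in S$ let $X_f\subseteq\bP^{n+r}$ be its zero scheme, and for $z\in V\setminus0$ let $S_z=\{h\in S\,|\,h(z)=0\}$. The cone
\[\hcX=\{(z,f)\in(V\setminus0)\times S\,|\,f(z)=0\}\]
over the universal family $\cX\to S$ is a vector bundle over $V\setminus0$ with fibers $S_z$.

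Until the end of \S\ref{sec:estimates} we fix $f\in S$ whose coefficients are algebraically independent over $\bQ$. We put $X=X_f$ and $d=\deg X$, and we let $\hX\subseteq V\setminus0$ be the cone over $X$. Let $G_1,\dots,G_l$ be forms of the same degree $m$ that generate a nonzero ideal $\fa\subseteq\cO_X$.

\begin{lem}\label{lem:spread}
There is an \'etale neighborhood $T\to S$ of $f$ over which the $G_j$ extend to families of forms of degree $m$, such that the ideal $\fA$ they generate on $\cX_T=\cX\times_ST$ satisfies
\[\cJ(\cX_T,\fA^c)\cdot\cO_X\subseteq\cJ(X,\fa^c)\qquad\text{for all }c.\]
\end{lem}

\begin{proof}
Let $T'$ be the smallest variety defined over $\overline\bQ$ that contains the point $o=(f,G_1,\dots,G_l)$. It carries tautological families of forms, which generate an ideal $\fA'$ on $\cX_{T'}$. By the choice of $f$, the projection $T'\to S$ is dominant. The point $o$ lies in every nonempty open subset of $T'$ defined over $\overline\bQ$. Hence we may assume that $T'\to S$ and $\cX_{T'}\to T'$ are smooth. For the same reason, the generic restriction theorem \cite[Theorem 9.5.35]{Laz04} gives $\cJ(\cX_{T'},\fA'^c)\cdot\cO_X=\cJ(X,\fa^c)$ for all $c$. Now let $T\subseteq T'$ be a locally closed subvariety through $o$ which is \'etale over $S$, and apply the restriction theorem \cite[\S9.5.A]{Laz04} to $\cX_T\subseteq\cX_{T'}$.
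\end{proof}

We fix such extensions and view them as holomorphic functions $G_j(z,f')$ on $\hcX$, defined for $f'$ in a small ball around $f$. For $z\in V\setminus0$ put $E_z=S_z\oplus\End(V)$. If $z\in\hX$, the formula
\begin{equation}\label{eq:rho}
\rho_z(h,B)=\bigl((1+B)z,\ (f+h)\circ(1+B)^{-1}\bigr)
\end{equation}
defines a map from a neighborhood of $0\in E_z$ to $\hcX$ with $\rho_z(0)=(z,f)$. It is a submersion at $0$, because $B$ moves $z$ in all directions and $h$ fills out the fiber of $\hcX$ over $z$. Let $\fa_z$ be the ideal generated by the germs $G_j\circ\rho_z$ at $0\in E_z$. These germs are regular on an \'etale neighborhood of $0$, so algebraic results apply to them.

Let $\Xi$ be the vector space of linear maps $\xi:V\to S\oplus\End(V)$ such that $\xi(z)\in E_z$ for all $z\neq0$. The next lemma is the global generation statement that underlies \cite{Cle86,Ein88,Voi96}.

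\begin{lem}\label{lem:fields}
For every $z\neq0$, the evaluation map $\Xi\to E_z$ is surjective.
\end{lem}

\begin{proof}
Let $(h,B)\in E_z$ and choose a linear form $\ell$ with $\ell(z)=1$. Write $h=\sum_j\ell_ju_j$, where the $\ell_j$ are linear forms vanishing at $z$ and the $u_j$ are tuples of forms of degrees $d_i-1$. Then
\[\xi(z')=\Bigl(\sum_j\bigl(\ell(z')\ell_j-\ell_j(z')\ell\bigr)u_j,\ \ell(z')B\Bigr)\]
defines an element of $\Xi$ with $\xi(z)=(h,B)$.
\end{proof}

We come to the main point of the paper.

\begin{prop}\label{prop:curves}
Let $k\ge1$, let $c>0$ and let $Z\subseteq X$ be a closed subset. Assume that over every point of $X\setminus Z$ there are a vector $z\in\hX$ and a $k$-dimensional linear subspace $\Pi\subseteq E_z$ with $\lct_0(\Pi;\fa_z|_\Pi)>c$. Then $J=\cJ(X,\fa^c)$ is trivial outside $Z$, and for every irreducible curve $C\subseteq X$ not contained in $Z$, with normalization $\tC$, we have
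\[\mathrm{length}(\cO_{\tC}/J\cO_{\tC})\le(cm+k)\deg C.\]
\end{prop}

\begin{proof}
Fix a curve $C$ and a point $y\in C\setminus Z$. Let $z_0$ and $\Pi\subseteq E_{z_0}$ be given by the assumption at $y$. By Lemma \ref{lem:fields} there are $\xi_1,\dots,\xi_k\in\Xi$ whose values at $z_0$ form a basis of $\Pi$. Since the $\xi_i$ are linear, for $0<\delta\ll1$ the map
\[\Phi(z,t)=\rho_z\bigl(t_1\xi_1(z)+\dots+t_k\xi_k(z)\bigr)\]
and the plurisubharmonic function $\varphi=c\log\sum_j|G_j\circ\Phi|^2$ are defined on all of
\[\Omega=\{(z,t)\in\hX\times\bC^k\ |\ |z|\,|t|<\delta\}.\]
Let $\Omega_z\subseteq\bC^k$ be the fiber of $\Omega$ over $z$, and consider the value at the origin of its weighted Bergman kernel:
\[K(z)=\sup\Bigl\{|u(0)|^2\ \Big|\ u\in\cO(\Omega_z),\ \int_{\Omega_z}|u|^2e^{-\varphi(z,\cdot)}\le1\Bigr\}.\]

\emph{Step 1: $K$ defines a positive current in the class $(cm+k)H$.}
The function $e^{-\varphi(z_0,\cdot)}$ is integrable near $0$ by the choice of $\Pi$. By the H\"ormander--Bombieri theorem \cite[Theorem 4.4.4]{Hor90}, there is a holomorphic function on the ball $\Omega_{z_0}$ which has finite weighted norm and does not vanish at $0$. Hence $K(z_0)>0$.

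Over a small coordinate ball $U\subseteq\hX$, the part $\Omega_U$ of $\Omega$ is a bounded pseudoconvex domain, since $\log|z|+\log|t|$ is plurisubharmonic. Berndtsson's theorem \cite[Theorem 1.1]{Ber06} states that for a plurisubharmonic weight on a pseudoconvex domain, the logarithm of the fiberwise Bergman kernel on the diagonal is plurisubharmonic or identically $-\infty$. As $\hX$ is connected, $\psi=\frac12\log K$ is plurisubharmonic on $\hX$.

For $\lambda\in\bC^*$ we have $\Omega_{\lambda z}=\lambda^{-1}\Omega_z$ and $\varphi(\lambda z,\lambda^{-1}t)=\varphi(z,t)+2cm\log|\lambda|$. Changing variables in the integral gives
\[\psi(\lambda z)=\psi(z)+(cm+k)\log|\lambda|.\]
Thus $\psi$ is the potential of a closed positive current on $X$ in the class $(cm+k)H$. Since $\psi(z_0)>-\infty$, this current pulls back to a positive measure on $\tC$ of total mass $(cm+k)\deg C$.

\emph{Step 2: the current is at least as singular as $J$.}
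For a morphism of smooth varieties, the multiplier ideal of a nonzero pullback ideal is contained in the pullback of the multiplier ideal \cite[Example 9.5.8]{Laz04}. We apply this to $\Phi$, using that $\Phi(z,0)=(z,f)$. Together with Lemma \ref{lem:spread}, it shows that
\begin{equation}\label{eq:restrict}
\cJ(\Omega,\varphi)\cdot\cO_{\hX\times\{0\}}\subseteq J\cdot\cO_{\hX},
\end{equation}
where $\cJ(\Omega,\varphi)$ consists of the germs $g$ for which $|g|^2e^{-\varphi}$ is locally integrable.

Let $p\in\tC$ and suppose that $J\cO_{\tC}$ vanishes to order at least $\mu$ at $p$. Choose a local coordinate $\tau$ at $p$ and a holomorphic lift $z(\tau)\in\hX$ of the map $\tC\to X$. We may assume that $z(\tau)$ stays in a small coordinate ball $U$ for $|\tau|\le\tau_0$.

Fix such a $\tau$, and let $u\in\cO(\Omega_{z(\tau)})$ have weighted norm at most $1$. By the Ohsawa--Takegoshi theorem \cite{OT87}, $u$ extends to some $\tilde u\in\cO(\Omega_U)$ with $\int_{\Omega_U}|\tilde u|^2e^{-\varphi}\le C_1$, where $C_1$ is independent of $\tau$ and $u$. Since $\varphi$ is bounded above on $\Omega_U$, the mean value inequality bounds the function
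\[\tau'\mapsto\tilde u(z(\tau'),0),\qquad|\tau'|\le\tau_0,\]
by a constant $C_2$ which is again independent of $\tau$ and $u$. By \eqref{eq:restrict} this function vanishes to order at least $\mu$ at $\tau'=0$. The Schwarz lemma gives $|u(0)|\le C_2|\tau/\tau_0|^\mu$, and therefore
\[\psi(z(\tau))\le\mu\log|\tau|+O(1).\]

It follows that the measure from Step 1 has mass at least $\mu$ at $p$. In particular $J\cO_{\tC}\neq0$, and summing over $p$ gives the required inequality. At a point $p$ over $y$ we must have $\mu=0$, because $K(z_0)>0$. Since $y\in X\setminus Z$ can be arbitrary, $J$ is trivial outside $Z$.
\end{proof}

\begin{cor}\label{cor:lct}
In the situation of Proposition \ref{prop:curves}, assume that $\dim Z\le n-q$ for some $1\le q\le n$, and put $\sigma=d^{1/q}/q$. Then
\[\lct(X;\fa)\ge\frac{c}{1+(cm+k)\sigma}.\]
\end{cor}

\begin{proof}
Put $a=cm+k$. Let $x$ be a zero of $J$, and let $X'\subseteq X$ be cut out by $n-q$ general hyperplanes through $x$. Then $X'$ is smooth of dimension $q$ and $X'\cap Z$ is finite. Thus $J'=J\cO_{X'}$ has finitely many zeros.

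Let $\pi:Y\to X'$ be the blowup of $J'$ and write $J'\cO_Y=\cO_Y(-F)$. The divisor $a\pi^*H-F$ is positive on the curves contracted by $\pi$, and it is nonnegative on all other curves by Proposition \ref{prop:curves}. Hence it is nef, and
\[0\le(a\pi^*H-F)^q=a^qd-\sum_{x'\in X'}e(J'_{x'}).\]
By \eqref{eq:dFEM} and inversion of adjunction, $\lct_x(X;J)\ge\lct_x(X';J')\ge\frac1{a\sigma}$.

As $x$ is arbitrary, we have $v(J)\le a\sigma A(v)$ for every divisorial valuation $v$ over $X$. By \eqref{eq:multiplier} this gives $c\,v(\fa)<(1+a\sigma)A(v)$.
\end{proof}

\section{Movable systems and reduced divisors}\label{sec:estimates}

We now prove Theorem \ref{thm:estimates} by checking the assumption of Proposition \ref{prop:curves}. The global input is the following bound of Pukhlikov \cite[Proposition 5]{Puk02} and Suzuki \cite[Proposition 2.1]{Suz17}.

\begin{prop}\label{prop:mult}
Let $W$ be an effective cycle of pure codimension $k<\frac n2$ on a smooth $n$-dimensional complete intersection in $\bP^{n+r}$. Assume that $W$ is rationally equivalent to $eH^k$. Then $\mult_yW\le e$ for all $y$ outside a closed subset of dimension at most $kr-1$.
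\end{prop}

Such bounds pass from $X$ to the spaces $E_z$.

\begin{lem}\label{lem:transfer}
Let $z\in\hX$ lie over $y\in X$. Let $g_1,\dots,g_k$ be holomorphic functions on $\hcX$ near $(z,f)$ whose restrictions to $\hX$ are forms cutting out a subscheme $W\subseteq X$ of codimension $k$. Let $\Pi\subseteq E_z$ be a general linear subspace of dimension $k$. Then the functions $g_i\circ\rho_z$ generate an ideal of colength at most $\mult_yW$ in $\cO_{\Pi,0}$.
\end{lem}

\begin{proof}
We may assume that $y\in W$. Since $W$ is Cohen--Macaulay, it meets a general smooth $k$-dimensional germ $\Sigma\subseteq X$ through $y$ in a scheme of length $\mult_yW$. Lift $\Sigma$ to $\hX\times\{f\}$, and then through the submersion $\rho_z$ to a smooth germ $\Sigma'\subseteq E_z$ at $0$. The zero scheme $W'\subseteq E_z$ of the $g_i\circ\rho_z$ meets $\Sigma'$ in a scheme of the same length. Hence $W'$ is a complete intersection of codimension $k$ at $0$, and $\mult_0W'\le\mult_yW$. Finally, $\mult_0W'$ is the length of $W'\cap\Pi$ at $0$.
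\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimates}(1)]
Let $\cM\subseteq|mH|$ have base locus of codimension at least $k$. Choose $k$ general members of $\cM$. They are given by forms $G_1,\dots,G_k$ of degree $m$ and cut out a subscheme $W$ of codimension $k$, with ideal $\fa$. By Proposition \ref{prop:mult}, we have $\mult_yW\le m^k$ outside a closed set $Z$ of dimension at most $kr-1$.

If $z$ lies over $X\setminus Z$ and $\Pi\subseteq E_z$ is general of dimension $k$, then Lemma \ref{lem:transfer} and \eqref{eq:dFEM} give $\lct_0(\Pi;\fa_z|_\Pi)\ge\frac km$. So Corollary \ref{cor:lct} applies with $q=n-kr+1$ and any $c<\frac km$. Letting $c\to\frac km$, we get
\[\lct\left(X;\tfrac1m\cM\right)\ge m\cdot\lct(X;\fa)\ge\frac{k}{1+2k\sigma_k}.\qedhere\]
\end{proof}

For a single divisor, the case $k=1$ of this bound is always smaller than $1$. To do better we use slices of dimension two, and we control them by means of a derivative of the divisor.

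\begin{proof}[Proof of Theorem \ref{thm:estimates}(2)]
Let $G$ be a form of degree $m$ that defines $\Gamma$, extended as in Lemma \ref{lem:spread}. Each $\xi=(h,B)\in\Xi$ determines a vector field on $\hcX$. Its value at $(z,f')$ is the velocity at $t=0$ of the curve
\[t\mapsto\bigl((1+tB(z))z,\ (f'+th(z))\circ(1+tB(z))^{-1}\bigr).\]
Let $\xi G$ be the derivative of $G$ along this vector field. It is a form of degree $m+1$ in $z$, because $h$ and $B$ are linear in $z$.

If $z$ lies over a smooth point of $\Gamma$, then the differential of $G\circ\rho_z$ at $0$ is nonzero. By Lemma \ref{lem:fields}, $(\xi G)(z,f)\neq0$ for some $\xi$. As $\Gamma$ is reduced, we can thus fix $\xi$ such that $\xi G$ vanishes on no component of $\Gamma$. The subscheme $W=(G=\xi G=0)\subseteq X$ then has codimension two. By Proposition \ref{prop:mult}, there is a closed set $Z$ of dimension at most $2r-1$ such that
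\[\mult_y\Gamma\le m\quad\text{and}\quad\mult_yW\le m(m+1)\qquad\text{for all }y\notin Z.\]

Let $z$ lie over such a point $y$, and put $F=G\circ\rho_z$ and $F'=(\xi G)\circ\rho_z$. A vector field lifts locally through a submersion, so $F'$ belongs to the ideal generated by the partial derivatives of $F$. By Lemma \ref{lem:transfer} we have $\mult_0F\le m$, and the ideal $(F,F')$ has colength at most $m(m+1)$ on a general plane $\Pi\subseteq E_z$. We claim that
\begin{equation}\label{eq:plane}
\lct_0(\Pi;F|_\Pi)>\frac{13}{10m}.
\end{equation}
We may assume that $F(0)=0$ and apply Lemma \ref{lem:plane} below with $P=m(m+1)$. If $m=2$, part (2) of that lemma shows that the threshold is at least $\frac23>\frac{13}{20}$. If $m\ge3$, the claim follows from part (1), since the inequality
\[\frac{10m}{13}\left(\frac{10m}{13}-1\right)>\frac{m(m+1)}{4}\]
is equivalent to $231m>689$.

By \eqref{eq:plane}, Corollary \ref{cor:lct} applies to the ideal of $\Gamma$ with $k=2$, $c=\frac{13}{10m}$ and $q=n-2r+1$. It gives $m\cdot\lct(X;\Gamma)\ge\frac{13}{10+33\sigma_2}$.
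\end{proof}

It remains to prove the local statement that we used.

\begin{lem}\label{lem:plane}
Let $F$ be a germ of an algebraic function at $0\in\bC^N$ with $F(0)=0$, and let $F'$ be an algebraic germ in the ideal generated by the partial derivatives of $F$. Assume that $(F,F')$ has colength at most $P$ on a general plane $\Pi$ through $0$, where $P\ge2$.
\begin{enumerate}
\item The number $\theta=\lct_0(\Pi;F|_\Pi)^{-1}$ satisfies $\theta(\theta-1)\le\frac P4$.
\item If $\mult_0F\le2$, then $\lct_0(\Pi;F|_\Pi)\ge\frac12+\frac1P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\fm$ be the maximal ideal at $0$. For a divisorial valuation $v$ whose center contains $0$, put $A'(v)=A(v)-(N-2)v(\fm)>0$. Given a nonzero ideal $\fb$, a general plane $\Pi$ satisfies
\begin{equation}\label{eq:section}
\lct_0(\Pi;\fb|_\Pi)=\min_v\frac{A'(v)}{v(\fb)}.
\end{equation}
Indeed, a log resolution of $\fm\fb$ shows that $\fm^{N-2}\fb^c$ is lc if and only if it is lc after $\fm^{N-2}$ is replaced by the sum of $N-2$ general hyperplanes through $0$. Then \eqref{eq:section} follows from inversion of adjunction.

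Choose $v$ with $v(F)=\theta A'(v)$. We may assume that $\theta>1$. Let $x_1,\dots,x_N$ be linear coordinates. For each $i$, the logarithmic form
\[\frac{dF}{F}\wedge\bigwedge_{j\neq i}\frac{dx_j}{x_j}=\pm\frac{\partial F/\partial x_i}{F\prod_{j\neq i}x_j}\,dx_1\wedge\dots\wedge dx_N\]
has at most a simple pole along the divisor of $v$. Therefore $v(\partial F/\partial x_i)\ge v(F)-A(v)+(N-1)v(\fm)$, and so
\[v(F')\ge(\theta-1)A'(v)>0.\]

Put $a=v(F')$, $b=v(F)$ and $\fb=(F^a,F'^b)$. Then $v(\fb)=ab$, and $e(\fb|_\Pi)\le abP$ for general $\Pi$. By \eqref{eq:dFEM} and \eqref{eq:section},
\[\frac{2}{\sqrt{abP}}\le\lct_0(\Pi;\fb|_\Pi)\le\frac{A'(v)}{ab}.\]
Thus $\theta(\theta-1)A'(v)^2\le ab\le\frac P4A'(v)^2$.

(2) If $\mult_0F=1$, or if the Hessian of $F$ has rank at least two, then $F|_\Pi$ defines a smooth curve or a node, and its threshold is $1$. Otherwise there are analytic coordinates in which $F=x_1^2+g(x_2,\dots,x_N)$, where $g$ has order $\kappa\ge3$. We have $g\neq0$, since $F$ and $F'$ have no common factor. Note that $F'\in(x_1)+\fm^{\kappa-1}$.

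On a general plane $\Pi$ we can choose local coordinates $(x_1,s)$, and $g$ has order exactly $\kappa$ along the curve $(x_1=0)\subseteq\Pi$. For the weights $\wt(x_1)=\kappa$ and $\wt(s)=2$, the initial term of $F|_\Pi$ is $x_1^2+\gamma s^\kappa$ with $\gamma\neq0$. Hence $F|_\Pi$ has a singularity of type $A_{\kappa-1}$, with threshold $\frac12+\frac1\kappa$. Moreover $F|_\Pi$ has weight $2\kappa$ and $F'|_\Pi$ has weight at least $\kappa$. Their intersection number is therefore at least $\frac{2\kappa\cdot\kappa}{\kappa\cdot2}=\kappa$, so $\kappa\le P$.
\end{proof}

\section{The alpha invariant}\label{sec:alpha}

In this section we prove Theorem \ref{thm:main} and its corollaries. Theorem \ref{thm:estimates}(2) does not cover hyperplane sections, and we treat them by a standard dimension count.

\begin{lem}\label{lem:hyperplane}
Let $X\subseteq\bP^{n+r}$ be a general complete intersection of dimension $n$ with all $d_i\ge2$. If $\binom n2\ge n+r$, then $\alpha_1(X;H)=1$.
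\end{lem}

\begin{proof}
Let $x$ be a smooth point of $X_f$. In affine coordinates centered at $x$, write $f_i=f_{i,1}+f_{i,2}+\cdots$ as a sum of homogeneous parts. A hyperplane section that is singular at $x$ has equation $\sum\lambda_if_{i,1}=0$ with $\lambda\neq0$. On $X_f$, the quadratic part of this equation is $-\sum\lambda_if_{i,2}|_{T_xX_f}$. If it has rank at least two, then a general surface section of the divisor has a node, and the divisor is lc at $x$ by inversion of adjunction.

Once $x$ and the $f_{i,1}$ are fixed, the $r$ quadratic forms $f_{i,2}|_{T_xX_f}$ vary freely. Quadratic forms of rank at most one have codimension $\binom n2$. So the pairs $(x,f)$ for which some nontrivial combination has rank at most one have codimension at least $\binom n2-(r-1)>n$ in $\cX$. They cannot dominate $S$.
\end{proof}

To pass from very general to general $X$ we need two results of Zhuang, which we state in our setting. Let $S^\circ\subseteq S$ be the open set that parametrizes smooth complete intersections, assume that $n\ge3$, and put $s=\max\{0,\sum d_i-n-r-1\}$.

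\begin{prop}[{\cite[Corollary 2.3 and Proposition A.4]{Z20b}}]\label{prop:Zhuang}
\leavevmode
\begin{enumerate}
\item For every $\epsilon>0$ there is an integer $m_0$ such that $\alpha^{(2)}_{m_0}(X_f;H)\le\alpha^{(2)}(X_f;H)+\epsilon$ for all $f\in S^\circ$.
\item Let $f\in S^\circ$, and assume that $\alpha=\alpha(X_f;H)$ is smaller than $\beta=\alpha^{(2)}(X_f;H)$. Then $\alpha=\alpha_m(X_f;H)$ for some $m\le\frac{(s+n+\beta)\alpha}{\beta-\alpha}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption says that $\sigma_2\le\frac1{11}$. Since the degree is at least $2$, it forces $n\ge2r+11$. Thus Lemma \ref{lem:hyperplane} applies, and so does Theorem \ref{thm:estimates} with $k=2$. It is clear that $\alpha(X_f;H)\le1$ for all $f\in S^\circ$.

Suppose first that $X$ is very general. Its Picard group is generated by $H$, so every effective $D\sim_\bQ H$ is a convex combination of divisors $\frac1m\Gamma$ with $\Gamma\in|mH|$ prime. The pair $(X,\frac1m\Gamma)$ is lc by Lemma \ref{lem:hyperplane} if $m=1$, and by Theorem \ref{thm:estimates}(2) if $m\ge2$. Hence $(X,D)$ is lc. Using Theorem \ref{thm:estimates}(1) as well, we get
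\begin{equation}\label{eq:very general}
\alpha(X_f;H)=1\quad\text{and}\quad\alpha^{(2)}(X_f;H)\ge\frac{22}{15}\qquad\text{for very general }f.
\end{equation}

Log canonical thresholds and dimensions of base loci are constructible in algebraic families. By Chevalley's theorem, the set $\{f\in S^\circ\,|\,\alpha^{(k)}_m(X_f;H)<\lambda\}$ is therefore constructible for fixed $k$, $m$ and $\lambda$. If it contains no very general point, then it lies in a proper closed subset.

Take $m_0$ as in Proposition \ref{prop:Zhuang}(1) with $\epsilon=\frac1{15}$. By \eqref{eq:very general}, we have $\alpha^{(2)}_{m_0}(X_f;H)\ge\frac{22}{15}$ on a nonempty open set $U\subseteq S^\circ$. Hence $\alpha^{(2)}(X_f;H)\ge\frac75$ on $U$. By Proposition \ref{prop:Zhuang}(2), there is an integer $M$ such that
\[\alpha(X_f;H)=\min_{m\le M}\alpha_m(X_f;H)\qquad\text{for all }f\in U.\]
By \eqref{eq:very general} and constructibility again, each of these finitely many invariants is at least $1$ on a nonempty open subset of $U$. On the intersection of these open sets we have $\alpha(X_f;H)=1$.
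\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hypersurface}]
Lemma \ref{lem:hyperplane} gives $\alpha_1(X;H)=1$. Part (1) is the case $r=1$ of Theorem \ref{thm:main}, and part (2) follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Fano}]
We may assume that all $d_i\ge2$. Here $-K_X\sim H$ and $\sum d_i=n+r$. The function $r\mapsto(1+\frac nr)^r$ is increasing, so $d_1\cdots d_r\le(1+\frac nr)^r\le4^{n/3}$. On the other hand, $q=n-2r+1\ge\frac n3+1\ge44$, so $(q/11)^q\ge4^{n/3}$. Thus Theorem \ref{thm:main} applies.
\end{proof}

We end with two questions that our estimates leave open. The first asks whether \eqref{eq:upper} is the only obstruction in large dimension.

\begin{que}
Let $n\gg0$. Does a general hypersurface in $\bP^{n+1}$ of degree $d\le n^n$ have $\alpha(X;H)=1$?
\end{que}

By Theorem \ref{thm:estimates}(1), the invariant $\alpha^{(k)}(X;H)$ of a very general hypersurface tends to $k$ if $k$ is fixed, $n\to\infty$ and $\sqrt[n]{d}=o(n)$. For $k=1$, Theorem \ref{thm:main} shows that the limit is attained.

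\begin{que}
Given $k\ge2$, is there a constant $c_k>0$ such that $\alpha^{(k)}(X;H)=k$ for a very general hypersurface of dimension $n\gg0$ and degree at most $(c_kn)^n$?
\end{que}

\begin{thebibliography}{dFEM04}

\bibitem[ACS18]{ACS18} H.~Ahmadinezhad, I.~Cheltsov and J.~Schicho, \emph{On a conjecture of Tian}, Math. Z. \textbf{288} (2018).

\bibitem[Ber06]{Ber06} B.~Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[Che01]{Che01} I.~Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. \textbf{192} (2001).

\bibitem[Cle86]{Cle86} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{19} (1986).

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992).

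\bibitem[dFEM03]{dFEM03} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[dFEM04]{dFEM04} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[Ein88]{Ein88} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988).

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003).

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

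\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[OT87]{OT87} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987).

\bibitem[Puk02]{Puk02} A.~V.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002).

\bibitem[Puk05]{Puk05} A.~V.~Pukhlikov, \emph{Birational geometry of Fano direct products}, Izv. Math. \textbf{69} (2005).

\bibitem[Puk18]{Puk18} A.~V.~Pukhlikov, \emph{Canonical and log canonical thresholds of Fano complete intersections}, Eur. J. Math. \textbf{4} (2018).

\bibitem[Siu04]{Siu04} Y.-T.~Siu, \emph{Hyperbolicity in complex geometry}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Suz17]{Suz17} F.~Suzuki, \emph{Birational rigidity of complete intersections}, Math. Z. \textbf{285} (2017).

\bibitem[Tia12]{Tia12} G.~Tian, \emph{Existence of Einstein metrics on Fano manifolds}, in: Metric and differential geometry, Progr. Math. \textbf{297}, Birkh\"auser, 2012.

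\bibitem[Voi96]{Voi96} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996).

\bibitem[Zhu20]{Zhu20} Z.~Zhu, \emph{Higher codimensional alpha invariants and characterization of projective spaces}, Internat. J. Math. \textbf{31} (2020).

\bibitem[Z20a]{Z20a} Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index one} (with an appendix written jointly with C.~Stibitz), Duke Math. J. \textbf{169} (2020).

\bibitem[Z20b]{Z20b} Z.~Zhuang, \emph{Birational superrigidity is not a locally closed property}, Selecta Math. (N.S.) \textbf{26} (2020). Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
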